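\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\title{Primitive homology and an explicit\\ Chevalley--Weil isomorphism for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ct}{\mathbb{C}_{\mathrm{triv}}}
\newcommand{\Hp}{H_1^{\mathrm{prim}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Irrpr}{Irr^{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
Let $Y\to X$ be a regular cover of finite graphs with deck group $G$. Farb and Hensel bounded the primitive homology of $Y$ in terms of those irreducible representations of $G$ in which some primitive element fixes a nonzero vector. We give a short proof of their theorem by writing the inclusion down. Unlike earlier proofs, this one does not assume the Chevalley--Weil formula for graphs, which it obtains as a by-product in explicit form.
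\end{abstract}
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a finite connected graph with $\pi_1(X)=F_n$, where $n\geq 2$. A surjection $\phi:F_n\to G$ onto a finite group determines a regular cover $Y\to X$ with deck group $G$. The purpose of this note is to give a direct proof of the main theorem of Farb and Hensel \cite{FH} on the $G$-representation $H_1(Y;\C)$.

By a theorem of Gasch\"utz \cite{Ga}, the graph version of the Chevalley--Weil formula \cite{CW},
\begin{equation}\label{eq:cw}
H_1(Y;\C)\cong \C[G]^{n-1}\oplus\Ct .
\end{equation}
Write $\Irr(G)$ for the set of isomorphism classes of irreducible complex representations of $G$, and $\rho_V:\C[G]\to\End(V)$ for the action on $V$. The maps $\rho_V$ together give the usual decomposition of the regular representation \cite[\S6.2, Proposition 10]{Se}:
\begin{equation}\label{eq:regular}
\C[G]\xrightarrow{\ \cong\ }\bigoplus_{V\in\Irr(G)}\End(V).
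\end{equation}
Here $G$ acts on $\End(V)$ by left multiplication, so taking the columns of a matrix identifies $\End(V)$ with $V^{\dim V}$.

\para{Primitive homology.}
An element of $F_n$ is \emph{primitive} if it belongs to some free basis. An \emph{elevation} of $\gamma\in F_n$ is a lift to $Y$ of $\gamma^k$, where $k$ is the order of $\phi(\gamma)$. Elevations are closed loops, and those of primitive elements span the \emph{primitive homology} $\Hp(Y;\C)\subseteq H_1(Y;\C)$.

\begin{definition}[{\boldmath$\Irrpr(\phi,G)$}, after \cite{FH}]
A representation $V\in\Irr(G)$ belongs to $\Irrpr(\phi,G)$ if $\phi(\gamma)$ fixes a nonzero vector of $V$ for at least one primitive $\gamma\in F_n$.
\end{definition}

The result we reprove is \cite[Theorem 1.4]{FH}.

\begin{theorem}[{\bf Farb--Hensel}]\label{thm:FH}
With $H_1(Y;\C)$ decomposed as in \eqref{eq:cw} and \eqref{eq:regular},
\[
\Hp(Y;\C)\subseteq\bigoplus_{V\in\Irrpr(\phi,G)}V^{(n-1)\dim V}\oplus\Ct .
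\]
\end{theorem}

The right-hand side is the sum of all irreducible subrepresentations of $H_1(Y;\C)$ whose class lies in $\Irrpr(\phi,G)$. We are therefore free to choose the isomorphism \eqref{eq:cw}.

\para{A formula for the inclusion.}
When $X$ is a rose, a $1$-cycle in $Y$ is a tuple $z=(z_1,\dots,z_n)$ of elements of $\C[G]$, where $z_i$ lists the coefficients of the edges above the $i$th petal. Let $\varepsilon:\C[G]\to\C$ be the sum of coefficients, and set
\begin{equation}\label{eq:psi}
\Psi(z):=\bigl(z_1-z_n,\ \dots,\ z_{n-1}-z_n,\ \varepsilon(z_n)\bigr).
\end{equation}

\begin{theorem}[{\bf Explicit form}]\label{thm:explicit}
The map $\Psi:H_1(Y;\C)\to\C[G]^{n-1}\oplus\Ct$ is an isomorphism of $G$-representations, and
\[
\Psi\bigl(\Hp(Y;\C)\bigr)\subseteq\Bigl(\bigoplus_{V\in\Irrpr(\phi,G)}\End(V)\Bigr)^{n-1}\oplus\Ct .
\]
\end{theorem}

Since $\End(V)\cong V^{\dim V}$, this contains both \eqref{eq:cw} and Theorem~\ref{thm:FH}. The proof, in \S\ref{sec:proof}, takes two paragraphs. Its only input from representation theory is \eqref{eq:regular}, which already appears in the statement. The last two sections are independent of each other and are not needed for the proof. They use the same coordinates to recover two further results of \cite{FH}.

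\para{Earlier proofs.}
Farb and Hensel realize a primitive element as a simple closed curve on a surface and show that its elevations are linearly independent. They then identify their span as an induced representation, and apply Frobenius reciprocity and \eqref{eq:cw}.

Malestein and Putman found the obstruction independently, and theirs is the simplest earlier argument that we know \cite[proof of Theorem 2.1]{MP}. It is written for a variant of primitivity, but it proves Theorem~\ref{thm:FH} as well. They observe that $\phi(\gamma)$ fixes the class of an elevation of $\gamma$, project this class to an isotypic component, and quote \eqref{eq:cw}. The multiplicities in Theorem~\ref{thm:FH} thus rest on a separate theorem, whose usual proofs are indirect. One either splits two exact sequences and cancels a common summand \cite[Theorem 2.1]{GLLM}, or compares characters, as is done for surfaces in \cite{Pu}.

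The proof given here removes that dependence. It involves no splitting or cancellation, no characters, and no isotypic decomposition of homology. In their place is the fact that a point of a Euclidean sphere is not an average of other points of that sphere.

What we contribute is the map \eqref{eq:psi}, of which we know no earlier appearance. The other ingredients are borrowed. Step~2 below is the fixed-vector observation of Malestein and Putman, transferred to the group ring, and we claim no improvement on that half of their argument. The coordinates $z_i$ are Fox derivatives, and \eqref{eq:elevation} is Fox's rule for a power \cite{Fox}. The computation in Step~1 is the classical proof that harmonic functions on a finite Cayley graph are constant.

\section{Coordinates on $H_1$ and $\Hp$}\label{sec:proof}

This section contains the proof of Theorem~\ref{thm:explicit}. We first fix notation.

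Choose a free basis $a_1,\dots,a_n$ of $F_n$ and put $g_i=\phi(a_i)$. There is a homotopy equivalence from $X$ to the rose with petals $a_1,\dots,a_n$. It lifts to a $G$-equivariant homotopy equivalence of covers which preserves the classes of elevations, so we may take $X$ to be this rose.

Then $Y$ is the Cayley graph of $G$. Its vertex set is $G$, and for each $h\in G$ and each $i$ it has an edge $he_i$ from $h$ to $hg_i$. The deck group acts on the left. A $1$-chain is a sum $z=\sum_i z_ie_i$ with $z_i\in\C[G]$, and $H_1(Y;\C)$ is the space of chains with zero boundary:
\begin{equation}\label{eq:cycle}
\sum_{i=1}^n z_i(g_i-1)=0 .
\end{equation}

Let $\gamma\in F_n$, and let $g=\phi(\gamma)$ have order $k$. The lift of $\gamma$ starting at the vertex $1$ ends at $g$. Call its chain $c=\sum_i c_ie_i$. The lift of $\gamma^k$ starting at $h$ runs through $hc,hgc,\dots,hg^{k-1}c$ in turn. The elevations of $\gamma$ therefore give the cycles
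\begin{equation}\label{eq:elevation}
hN_g\,c\quad(h\in G),\qquad\text{where } N_g:=1+g+\dots+g^{k-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The map $\Psi$ is linear and commutes with left multiplication by $G$.

\medskip\noindent
{\bf Step 1 (\boldmath$\Psi$ is bijective): }
Suppose that $\Psi(z)=0$. Then the $z_i$ all equal one element $u$, with $\varepsilon(u)=0$, and \eqref{eq:cycle} reads $\sum_i ug_i=nu$. Give $\C[G]$ the Hermitian inner product with orthonormal basis $G$. Since $\|ug_i\|=\|u\|$,
\[
\sum_{i=1}^n\|ug_i-u\|^2=2n\|u\|^2-2\operatorname{Re}\Bigl\langle\sum_{i=1}^n ug_i,\,u\Bigr\rangle=0 .
\]
So $ug_i=u$ for every $i$. The $g_i$ generate $G$, hence all coefficients of $u$ are equal, and $\varepsilon(u)=0$ gives $u=0$. Thus $\Psi$ is injective. Its source and target both have dimension $1-\chi(Y)=(n-1)|G|+1$, so it is bijective.

\medskip\noindent
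{\bf Step 2 (The image of an elevation): }
Let $\gamma$ be primitive, let $g=\phi(\gamma)$, and let $V\in\Irr(G)\setminus\Irrpr(\phi,G)$. As $gN_g=N_g$, every vector of $N_gV$ is fixed by $g$, so $\rho_V(N_g)=0$. By \eqref{eq:elevation}, an elevation $z$ of $\gamma$ has $z_i-z_n=hN_g(c_i-c_n)$, and hence $\rho_V(z_i-z_n)=0$. Thus the first $n-1$ entries of $\Psi(z)$ have no component in $\End(V)$. Such $z$ span $\Hp(Y;\C)$.
\end{proof}

\begin{remark}
If one asks only for an equivariant embedding of $\Hp(Y;\C)$ in the right-hand side of Theorem~\ref{thm:FH}, then the injectivity of \eqref{eq:regular} suffices, and nothing needs to be quoted. Indeed, by taking orthogonal complements one writes $\C[G]$ as a sum of irreducible subrepresentations. An element $u$ acting as zero on all of them satisfies $u=u\cdot1=0$.
\end{remark}

\begin{remark}
Like the argument of \cite{MP}, the proof uses no property of primitive elements. Theorem~\ref{thm:explicit} remains true when they are replaced, in both definitions, by an arbitrary subset of $F_n$. One example is the set of simple closed curves on a compact surface with nonempty boundary.
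\end{remark}

\section{Elevations of one primitive element}\label{sec:one}

The proof in \cite{FH} yields more than Theorem~\ref{thm:FH}. It describes the span of the elevations of a single primitive element \cite[Proposition 2.1]{FH}, and so it determines which irreducible representations occur in primitive homology. In this section we check that neither fact is lost. It is enough to make the element a petal of the rose, a device that Flamm uses for commutators in \cite[\S3]{Fl}.

\begin{proposition}[{\bf Which representations occur}]
If $\gamma$ is primitive and $g=\phi(\gamma)$, then the elevations of $\gamma$ span a copy of $\Ind_{\langle g\rangle}^G\Ct$. An irreducible representation occurs in $\Hp(Y;\C)$ if and only if it belongs to $\Irrpr(\phi,G)$.
\end{proposition}

\begin{proof}
Choose the free basis of \S\ref{sec:proof} with $a_1=\gamma$. Then $c=e_1$ in \eqref{eq:elevation}, so the elevations give the cycles $hN_ge_1$, one for each coset $h\langle g\rangle$. These have disjoint nonempty supports, so they are linearly independent, and $G$ permutes them as it permutes the cosets. This is the first claim.

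Suppose that $g$ fixes a vector $v\neq0$ of $V\in\Irr(G)$. The equivariant map $\Hp(Y;\C)\to V$ given by $z\mapsto z_1v$ sends $N_ge_1$ to $kv\neq0$, where $k$ is the order of $g$. So $V$ is a quotient of $\Hp(Y;\C)$, and hence a summand. The converse follows from Theorem~\ref{thm:FH}.
\end{proof}

\section{A rank $2$ example}\label{sec:example}

We end by applying $\Psi$ to the quaternion group $Q_8$. This example is well known (see \cite[\S2.2]{MP} and \cite[\S1]{LRST}). Since $Q_8$ is $2$-step nilpotent, it gives \cite[Theorem 1.7]{FH}.

\begin{proposition}[{\bf The quaternion cover}]
For any surjection $\phi:F_2\to Q_8$ we have $\Irrpr(\phi,Q_8)\neq\Irr(Q_8)$ and
\[
\dim\Hp(Y;\C)\leq5<9=\dim H_1(Y;\C).
\]
\end{proposition}

\begin{proof}
Let $t$ be the central involution of $Q_8$. The map $\phi$ induces an isomorphism $H_1(F_2;\Z/2\Z)\to Q_8/\langle t\rangle$. The image $g$ of a primitive element therefore lies outside $\langle t\rangle$, and so $g^2=t$. Since $t$ acts as $-1$ on the $2$-dimensional irreducible representation, that representation is not in $\Irrpr(\phi,Q_8)$. Moreover $N_g=(1+t)(1+g)$. By \eqref{eq:elevation}, $\Psi$ carries $\Hp(Y;\C)$ into the $5$-dimensional subspace $(1+t)\C[Q_8]\oplus\Ct$ of the $9$-dimensional space $\C[Q_8]\oplus\Ct$.
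\end{proof}

{\small
\begin{thebibliography}{GLLM}
\bibitem[Pu]{Pu} A.~Putman, The action of the deck group on the homology of finite covers of surfaces, expository note, available from its author's web page.
\end{thebibliography}

}

\end{document}
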